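# Low-lying energy levels of a one-dimensional weakly interacting Bose gas of arbitrarily large size under zero boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons on a segment of length $L$ with zero boundary conditions. The potential is a finite contact repulsion plus a convex tail, and the tail may carry almost all of the integrated interaction. We prove that at high concentration every low-lying excitation energy equals the corresponding level of an ideal gas of Bogoliubov quasiparticles, multiplicities included, with a small relative error. The error bound is uniform for all sufficiently large $L$, so the thermodynamic limit may be taken at a fixed coupling. The proof uses neither a condensate nor integrability.

## 1. Introduction

Bogoliubov's theory [1] describes the weakly excited states of a Bose gas as an ideal gas of quasiparticles. It starts from a condensate, which a one-dimensional (1D) gas is expected to lose when it becomes long enough. For a point interaction, the Bethe ansatz avoids this difficulty under periodic [2] and zero [3, 4] boundary conditions (BCs). For a nonpoint interaction, the harmonic-fluid approach [5] predicts phonon levels, but takes the low-energy Hamiltonian as a hypothesis.

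Tomchenko [6] extended Bogoliubov's diagonalization to a nonpoint potential with zero BCs and recovered the Bogoliubov dispersion law. At zero temperature his method requires
$$\frac{\sqrt\gamma}{2\pi}\ln\frac{N\sqrt\gamma}{\pi}\ll1,\tag1$$
where $\gamma$ is the dimensionless coupling. This fails in the thermodynamic limit at any fixed $\gamma$. He noted that for point bosons the final formulae remain good beyond (1).

The rigorous derivations of the Bogoliubov levels known to us also restrict the size. Seiringer [7] and the authors of [8] treat the mean-field limit in a fixed volume. Dereziński and Napiórkowski [9] let the volume grow, but in 1D need at least $L^4\lesssim N$. In three dimensions, results beyond the Gross–Pitaevskii regime [10] likewise tie the size to the density. The thermodynamic-limit results of [11] concern the ground-state energy of a dilute 1D gas, and the corrections to the dispersion law in [12] are perturbative.

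In the present work we prove Bogoliubov's formula for the low-lying levels with no upper bound on $N$, for a class of nonpoint potentials. The main point is to exclude additional levels on the scale $1/L$.

We work with collective density modes, as in [13], and use the log-concavity of the ground state. For convex potentials this property is due to Brascamp and Lieb [14]. For point bosons on the ordered sector, Huang and Zhu [15] obtained it by a maximum principle. Our potential falls under neither result, so we give a proof in Appendix A. Section 2 states the theorem, Section 3 treats the density modes, and Section 4 diagonalizes the Hamiltonian. Section 5 discusses the range of applicability.

## 2. Starting relations

We set $\hbar=1$ and take the atomic mass to be $1/2$. The Hamiltonian acts on symmetric functions on $[0,L]^N$ that vanish at the walls:
$$H=-\sum_j\partial_j^2+\sum_{j<l}U(x_j-x_l),\qquad U(x)=2c\,\delta(x)+W(|x|),\quad 0<c<\infty.\tag2$$
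The tail $W\in C^\infty[0,\infty)$ vanishes at infinity and satisfies, for some $\kappa,C_0>0$,
$$C_0^{-1}e^{-\kappa r}\le W''(r)\le C_0(1+r)^{-4},\tag3$$
$$W(0)\le c^2/8,\qquad |W'(0)|<c^3/128.\tag4$$
Put $n=N/L$ and $\hat W(k)=2\int_0^\infty W(r)\cos kr\,dr$, which is nonnegative by convexity. The Bogoliubov law is
$$E_b(k)=\sqrt{k^4+2n\nu(k)k^2},\qquad \nu(k)=2c+\hat W(k).\tag5$$
Let $E_0<E_1\le\dots$ be the eigenvalues of $H$. Let $0=\mathcal E_0<\mathcal E_1\le\dots$ be the numbers $\sum_{m\ge1}\alpha_mE_b(\pi m/L)$, where $\alpha$ runs over all finite sets of occupation numbers. Both lists count multiplicity.

**Theorem.** *For every $j\ge1$ and $\varepsilon>0$ there are $n_*$ and $L_*$, depending only on $U,j,\varepsilon$, such that*
$$|E_j-E_0-\mathcal E_j|\le\varepsilon\,\mathcal E_j\qquad\text{for all } n\ge n_*,\ L\ge L_*.\tag6$$

Put $\omega=(\pi/L)\sqrt{2n\nu(0)}$ and $|\alpha|=\sum m\alpha_m$. Let $\ell_j=0,1,2,2,3,3,3,\dots$ be the ordered values of $|\alpha|$. Since $\nu$ is continuous and $\nu\ge2c$, it suffices to show that
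$$(E_j-E_0)/\omega\to\ell_j\tag7$$
along every sequence with $n\to\infty$ and $L\to\infty$. All symbols $o(\cdot)$ refer to such a sequence.

We replace the zero BCs by Robin conditions with a parameter $\beta\ge c^2L+c$. At fixed $N$ and $L$, the eigenvalues tend to those for zero BCs as $\beta\to\infty$. It is therefore enough to prove (7) for arbitrary such $\beta$. Outside Appendix A, constants $C$ do not depend on $N,L,\beta$.

A symmetric function is determined by its values on the simplex $\Omega=\{0<x_1<\dots<x_N<L\}$. Its faces are $\Gamma_k=\{x_k=x_{k+1}\}$, $\Gamma_0=\{x_1=0\}$ and $\Gamma_N=\{x_N=L\}$, with inward normals $e=e_{k+1}-e_k$, $e_1$ and $-e_N$. Write the ground state as $\Psi_0=e^{-S}$. Then
$$\partial_eS=-c\ \text{ on }\Gamma_1,\dots,\Gamma_{N-1},\qquad \partial_eS=-\beta\ \text{ on }\Gamma_0,\Gamma_N.\tag8$$
Let $\mu$ be the probability measure proportional to $\Psi_0^2\,dx$, with average $\langle\cdot\rangle$ and $L^2$ norm $\|\cdot\|$. The operator $H-E_0$ is unitarily equivalent to $\mathcal L=-\Delta+2\nabla S\cdot\nabla$ on $L^2(\mu)$ with Neumann conditions.

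Put $V=\sum_{j<l}W(x_l-x_j)$, $S_i=\partial_iS$, $V_i=\partial_iV$ and $A=\nabla^2S$. Differentiating the Schrödinger equation $\Delta S-|\nabla S|^2+V=E_0$ gives
$$\mathcal LS_i=V_i,\qquad \mathcal LA+2A^2=\nabla^2V.\tag9$$

**Lemma 1** (Appendix A). *The matrix $A$ is nonnegative on $\Omega$, so $\mu$ is log-concave.*

On gradient fields $\xi=\nabla f$ define the operator (cf. [16])
$$T\xi=\nabla\mathcal Lf=\mathcal L\xi+2A\xi.\tag{10}$$
It is self-adjoint and nonnegative, and its eigenfields are the gradients of the eigenfunctions of $\mathcal L$.

Let $f$ obey the Neumann conditions. On a face, $\xi$ is then tangent and $\partial_e\xi$ is normal. By (8), $Ae$ is normal and $\xi\cdot(\partial_eA)\xi=0$. Thus two integrations by parts produce no boundary terms and give
$$\langle\mathcal L\xi\cdot A\xi\rangle=\sum_i\langle\partial_i\xi\cdot A\,\partial_i\xi\rangle+\tfrac12\langle\xi\cdot(\mathcal LA)\xi\rangle .$$
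The required regularity is established in Appendix A. With (9) we obtain
$$\|T\xi\|^2=\|\mathcal L\xi\|^2+4\sum_i\langle\partial_i\xi\cdot A\,\partial_i\xi\rangle+2\langle G\rangle,\qquad G=\sum_{i<j}W''(x_j-x_i)(\xi_i-\xi_j)^2.\tag{11}$$
This is a form of the third-moment sum rule [17] that holds for any excitation. By Lemma 1 all its terms are nonnegative, so
$$\|\mathcal L\xi\|\le\|T\xi\|,\qquad\langle G\rangle\le\|T\xi\|^2,\qquad\|\nabla\xi\|^2=\langle\xi\cdot\mathcal L\xi\rangle\le\|\xi\|\,\|T\xi\|.\tag{12}$$

We also need to know how the atoms are distributed. Define the smoothed density
$$\rho(z)=\sum_je^{-2\kappa|z-x_j|}.\tag{13}$$

**Lemma 2** (Appendix B).

(a) *$E_0=\frac12Nn\nu(0)(1+o(1))$, and $K:=\sum_i\langle S_i^2\rangle=o(nN)$. The empirical distribution function of the points $x_i/L$ tends to the uniform one, uniformly in its argument and in probability.*

(b) *For every integer $p$ of either sign and all large $n$, $\langle\rho(z)^p\rangle\le C_pn^p$ for $0\le z\le L$.*

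(c) *Let the kernels $w$ converge locally uniformly to a function that is continuous except for a possible jump at $0$. If $|w|\le C(1+|r|)^{-2}$, then*
$$\sum_i\Big\langle\rho(x_i)^p\Big[\sum_{j\ne i}w(x_i-x_j)-n\!\int\! w\Big]^2\Big\rangle=o(n^{p+2}N).$$
*If $|w|\le C(1+|r|)^{-3}$ and $\Pi(z)=\sum_{x_j<z<x_i}w(x_i-x_j)$, then*
$$\int_0^L\Big\langle\rho^p\Big[\Pi-n^2\!\int_0^\infty\! r\,w\,dr\Big]^2\Big\rangle dz=o(n^{p+4}L).$$

(d) *Label the atoms by their coordinates in $[0,L]^N$, without ordering. Uniformly over $H^1$ fields $h$ with $h_i=0$ at $x_i=0,L$,*
$$\Big|\sum_i\langle h_i(A_{ii}-cn)\rangle\Big|\le o(\sqrt{nN})\,\big(n\|h\|^2+\|\nabla h\|^2\big)^{1/2}.$$

## 3. Solving the equation for the density modes

For a field $\xi$, separate a smooth displacement $u$ and a remainder $\eta$:
$$p_j(z)=\frac{e^{-2\kappa|z-x_j|}}{\rho(z)},\qquad u(z)=\sum_jp_j(z)\xi_j,\qquad\eta_i=\xi_i-u(x_i).$$
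We have $|u'|\le C\sum_{ij}p_ip_j|\xi_i-\xi_j|$ and $\eta_i=\sum_jp_j(x_i)(\xi_i-\xi_j)$. The Cauchy–Schwarz inequality and the lower bound in (3) give, for every configuration,
$$\int_0^L\rho^2u'^2dz+\sum_i\rho(x_i)\eta_i^2\le CG,\qquad\int_0^L\rho u^2dz\le C|\xi|^2.\tag{14}$$

### 3.1. The frequency of a mode

Fix $m$ and put $k=\pi m/L$ and $\psi(x)=\sqrt{2/N}\sin kx$. We also write $\psi$, or $\psi^m$, for the field with components $\psi_i=\psi(x_i)$. It is the gradient of a standing density wave. Since $(\mathcal L\psi)_i=k^2\psi_i+2S_i\psi_i'$ and $\omega$ is of order $k\sqrt n$, Lemma 2(a) gives
$$\|\mathcal L\psi\|=o(\omega).\tag{15}$$

Polarize (11) between $\psi$ and a finite combination $\xi$ of eigenfields of $T$. The middle term becomes $4\sum_i\langle\psi_i'\,\nabla\xi_i\cdot\nabla S_i\rangle$. Integrating by parts and using (9), we write it as
$$4\sum_i\langle\xi_i(\psi_i'V_i+k^2\psi_iA_{ii})\rangle .$$
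There is no boundary term, because the vector $(\psi_i'\xi_i)$ is tangent and $Ae$ is normal.

In the last term of (11) we use $\psi_i-\psi_j=\psi_i(1-\cos kr)+\psi_i'k^{-1}\sin kr$, where $r=x_i-x_j$. The result is
$$\langle T\xi\cdot T\psi\rangle=\langle\mathcal L\xi\cdot\mathcal L\psi\rangle+I_1+I_2+I_3,\tag{16}$$
$$I_1=4k^2\sum_i\langle\xi_i\psi_iA_{ii}\rangle,\quad I_2=k^2\sum_{i\ne j}\langle\xi_i\psi_i\,w_+(x_i-x_j)\rangle,\quad I_3=\sum_{i\ne j}\langle\xi_i\psi_i'\,w_-(x_i-x_j)\rangle.$$
Here $w_+$ is even, $w_-$ is odd, and for $r>0$
$$w_+=2W''\,\frac{1-\cos kr}{k^2},\qquad w_-=4W'+2W''\,\frac{\sin kr}{k}.$$
Both kernels satisfy the respective bounds in Lemma 2(c). As $k\to0$,
$$\int w_+\to2\hat W(0),\qquad\int_0^\infty rw_-\,dr\to\int_0^\infty(4rW'+2r^2W'')\,dr=0.\tag{17}$$

Put $\mathcal N=\|\xi\|+\|T\xi\|/\omega$. By (12) and (15), the first term in (16) is $o(\omega^2)\mathcal N$.

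For $h_i=\xi_i\psi_i$, (12) gives $n\|h\|^2+\|\nabla h\|^2\le C(n/N)\mathcal N^2$. Lemmas 2(d) and 2(c) then yield
$$I_1=4cnk^2\langle\xi\cdot\psi\rangle+o(\omega^2)\mathcal N,\qquad I_2=2n\hat W(0)k^2\langle\xi\cdot\psi\rangle+o(\omega^2)\mathcal N.$$

In $I_3$ substitute $\xi_i=u(x_i)+\eta_i$. By (12), (14) and Lemma 2(c) with $p=-1$, the part with $\eta$ is $o(k\sqrt n)\|T\xi\|$. Since $w_-$ is odd, the part with $u$ equals $\int_0^L\langle(u\psi')'\,\Pi\rangle dz$. In the norms of $L^2(dz\,d\mu)$ it is at most
$$\sqrt{2/N}\,\Big(k\|\rho u'\|\,\|\Pi/\rho\|+k^2\|\sqrt\rho\,u\|\,\|\Pi/\sqrt\rho\|\Big)=o(k\sqrt n)\|T\xi\|+o(k^2n)\|\xi\|,$$
where we used (14), (17) and Lemma 2(c). Thus $I_3=o(\omega^2)\mathcal N$.

Because $4cnk^2+2n\hat W(0)k^2=m^2\omega^2$, we have shown that
$$|\langle T\xi\cdot T\psi\rangle-m^2\omega^2\langle\xi\cdot\psi\rangle|\le o(\omega^2)\,\mathcal N.$$
This is uniform in $\xi$, so it extends to the domain of $T$. Take $\xi=(T+m\omega)^{-1}(T-m\omega)\psi$. The left side is then $\|(T-m\omega)\psi\|^2$, while $\mathcal N\le2\|(T-m\omega)\psi\|/\omega$. Together with (15) this gives
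$$\|(T-m\omega)\psi^m\|=o(\omega),\qquad\|(2A-m\omega)\psi^m\|=o(\omega).\tag{18}$$

### 3.2. The modes exhaust the slow displacements

By Lemma 2(a), $\psi^m\cdot\psi^l\to\delta_{ml}$ in probability. Also $|\psi^m|\le\sqrt2$. Suppose that $|\xi|\le C$ everywhere and $\|T\xi\|\le C\omega$. We claim that
$$\lim_{M\to\infty}\limsup\Big|\,\|\xi\|^2-\sum_{m\le M}\|\psi^m\cdot\xi\|^2\Big|=0.\tag{19}$$

Here $\langle G\rangle\le Cn/L^2$ by (12). Since $|\rho'|\le2\kappa\rho$, we have $\max\rho^{-1}\le C\int_0^L\rho^{-1}dz$. Hence (14) and Lemma 2(b) give
$$\langle|\eta|\rangle\le C\big(\langle G\rangle L/n\big)^{1/2}\le CL^{-1/2},\qquad\Big\langle\int_0^L|u'|\,dz\Big\rangle\le C\big(\langle G\rangle L/n^2\big)^{1/2}\le CN^{-1/2}.$$
The function $v(s)=\sqrt N\,u(Ls)$ on $[0,1]$ satisfies $\min|v|\le|\xi|+|\eta|$. Its supremum and total variation are therefore bounded in probability.

Let $v_M$ be the first $M$ terms of its sine series. Then $\int(v-v_M)^2\le B/M$, with $B$ bounded in probability. For a function of bounded variation, Lemma 2(a) allows us to replace this integral by the average over the points $x_i/L$, with error $o(1)$ in probability.

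So the squared distance from $\xi$ to the span of $\psi^1,\dots,\psi^M$ is at most $2B/M+o(1)$. It is also bounded by $C^2$, and the $\psi^m$ are asymptotically orthonormal. This proves (19).

## 4. Diagonalization of the Hamiltonian

Multiply the coordinates by $\sqrt\omega$ and divide the energies by $\omega$, keeping the components of $\psi^m$ unchanged. Now $\omega=1$ and $\sup|\nabla\psi^m|\to0$. Let $\lambda_j$ be the eigenvalues of $\mathcal L$, and put $P_t=e^{-t\mathcal L}$.

We take limits along an arbitrary free ultrafilter, which avoids repeated passage to subsequences. Since the ultrafilter is arbitrary, it suffices to prove $\lim\lambda_j=\ell_j$.

We use three known properties of log-concave probability measures on convex subsets of $\mathbb R^N$. They contain no dependence on $N$.

- **(F1)** $\sup|\nabla P_tF|\le\sup|\nabla F|$ and $\sup|\nabla P_tF|\le(2t)^{-1/2}\sup|F|$ [18].
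- **(F2)** There is a universal $c_1>0$ such that some $F$ with $|\nabla F|\le1$ has variance at least $c_1/\lambda_1$ [19].
- **(F3)** The least boundary measure $I(s)$ of a set of measure $s$ is a concave function of $s$ [19, Corollary 6.12].

Define $a_mf=\psi^m\cdot\nabla f$. Call a sequence $f$ *admissible* if $\sup|\nabla f|$ and $\|T\nabla f\|$ are bounded. The function $a_mf$ obeys the Neumann conditions, and by (10)
$$a_m\mathcal Lf-(\mathcal L+m)a_mf=(2A\psi^m-m\psi^m-\mathcal L\psi^m)\cdot\nabla f+2\sum_i\partial_i\psi^m\cdot\partial_i\nabla f.\tag{20}$$
For admissible $f$, the right side tends to zero in $L^2$ by (12), (15) and (18). By (F1), $P_tf$ obeys the same bounds as $f$. Duhamel's formula and (19) then give
$$a_mP_tf-e^{-mt}P_ta_mf\to0\ \text{ in }L^2,\qquad\lim\|\nabla f\|^2=\sum_m\lim\|a_mf\|^2.\tag{21}$$

**Step 1: the gap does not close.** Suppose $\lim\lambda_1=0$. Take $F$ from (F2), and put $t=c_1/(4\lambda_1)$ and $f=P_tF$. By (F1), $|\nabla f|\le1$, and the variance of $P_tF$ decreases at a rate of at most $2$. Hence $\|\nabla f\|^2\ge\lambda_1\operatorname{Var}f\ge c_1/2$.

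On the other hand, $\|T\nabla f\|\le1/t\to0$, so $a_m\mathcal Lf\to0$. By (20), $a_mf\to0$ for every $m$. This contradicts (21). Therefore $\lim\lambda_1>0$.

**Step 2: all Bogoliubov levels occur.** Let $Q_m$ have mean zero and gradient $\psi^m$. Step 1 and (18) give $\|(\mathcal L-m)Q_m\|\to0$. The $Q_m$ are uniformly Lipschitz, so the gap also bounds all their moments. We now use the familiar link between eigenfunctions and Gaussian laws [20].

Let $\phi_\alpha$ be the orthonormal Hermite polynomials for independent Gaussian variables of variances $1/m$, evaluated at $Q_1,Q_2,\dots$. The chain rule and $\psi^m\cdot\psi^l\to\delta_{ml}$ give
$$(\mathcal L-|\alpha|)\phi_\alpha\to0\quad\text{in }L^{3/2}.$$
Averaging shows that $\langle\phi_\alpha\rangle\to0$ for $\alpha\ne0$. The limiting moments of the $Q_m$ are thus Gaussian, and the $\phi_\alpha$ are asymptotically orthonormal. Moreover,
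$$P_t\phi_\alpha-e^{-|\alpha|t}\phi_\alpha\to0\tag{22}$$
in $L^{3/2}$, and hence in $L^2$, because the difference is bounded in $L^4$. The minimax principle for $P_1$ yields $\lim\lambda_j\le\ell_j$.

**Step 3: bounded functions see no other levels.** For a uniformly bounded sequence $F$, put $F_\alpha=\lim\langle F\phi_\alpha\rangle$. Let $\sigma_F$ be the vague limit on $[0,\infty)$ of its spectral measures for $\mathcal L$. We show that $\sigma_F$ equals $\sigma_F^0=\sum_\alpha F_\alpha^2\,\delta_{|\alpha|}$. By Step 1, the two measures agree near $0$.

The sequence $f=P_1F$ is admissible, and each $a_mf$ is uniformly bounded. By (22), passing from $F$ to $f$ multiplies both measures by $e^{-2\lambda}$. By (21),
$$\lim\|\nabla P_tf\|^2=\sum_me^{-2mt}\lim\|P_ta_mf\|^2\qquad(t>0).$$
Uniqueness of the Laplace transform gives
$$\lambda\,\sigma_f(d\lambda)=\sum_{m\ge1}\sigma_{a_mf}(d\lambda-m).\tag{23}$$

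Integration by parts gives $\langle\phi_\alpha\,a_mf\rangle=\langle f(\phi_\alpha\mathcal LQ_m-a_m\phi_\alpha)\rangle$. The Hermite recurrence turns this into
$$(a_mf)_\alpha=\sqrt{m(\alpha_m+1)}\;f_{\alpha+1_m},$$
where $1_m$ adds one quantum to mode $m$. So the measures $\sigma^0$ also satisfy (23).

If $\sigma_F=\sigma_F^0$ on $[0,\Lambda)$ for all uniformly bounded $F$, then (23) extends the equality to $[0,\Lambda+1)$. By induction it holds everywhere, that is,
$$\lim\|P_tF\|^2=\sum_\alpha e^{-2|\alpha|t}F_\alpha^2\qquad(t>0).\tag{24}$$

**Step 4: eigenfunctions cannot concentrate on rare configurations.** Fix $t>0$, and let $B$ be sets of measure $s$ and boundary measure $\mu^+(B)$. By duality, (F1) gives $\|g-P_tg\|_{L^1}\le\sqrt{2t}\,\|\nabla g\|_{L^1}$. As in [21], it follows that
$$s-\|P_t1_B\|^2\le\sqrt t\,\mu^+(B).$$
For $F=1_B$ we have $\sum F_\alpha^2\le s$ and, by Hölder's inequality, $|F_\alpha|\le C_\alpha s^{3/4}$. By (24), $\lim\|P_t1_B\|^2\le C_ts^{3/2}+s/4$. This is at most $s/3$ for a sufficiently small $s=s(t)$.

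Choosing nearly optimal sets $B$, we get $I(s)\ge s/(2\sqrt t)$ along the ultrafilter. By (F3) the same inequality holds for all smaller $s$. The coarea formula, applied to $g^2$, then gives
$$\|g\|^2\le16t\,\|\nabla g\|^2\qquad\text{if }\mu\{g\ne0\}\le s.$$

Let $f_j$ be a normalized eigenfunction, and take $g=(|f_j|-s^{-1/2})_+$. We find that $f_j$ is within $4\sqrt{t\lambda_j}$ of a uniformly bounded function. Since $t$ is arbitrary and $\lim\lambda_j\le\ell_j$, formula (24) extends to all linear combinations $F$ of $f_0,\dots,f_j$. For these,
$$\sum_\alpha e^{-2|\alpha|}F_\alpha^2\ge e^{-2\lim\lambda_j}\|F\|^2\ge e^{-2\lim\lambda_j}\sum_\alpha F_\alpha^2.$$
The first inequality shows that the vectors $(F_\alpha)$ span a space of dimension $j+1$. The minimax principle then gives $\ell_j\le\lim\lambda_j$. With Step 2, this proves (7) and the theorem. ∎

## 5. The range of applicability

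Criterion (1) is replaced by two independent conditions, $n\ge n_*$ and $L\ge L_*$. The first says that $\gamma=\nu(0)/(2n)$ is small. Neither bounds $N$ from above. In particular, at any fixed $n\ge n_*$, all limit points of $L(E_1-E_0)$ as $L\to\infty$ lie within a small relative error of $\pi\sqrt{2n\nu(0)}$. The total concentration enters (5), in place of the condensate concentration used in [6].

Condition (4) limits the height and slope of the tail, but not its integral. For the tail $W=(c_0/a)e^{-r/a}$, which is the example in [6], it reads
$$c_0\le c^2a/8,\qquad c_0<c^3a^2/128.$$
For any $c$ and $c_0$, this holds once $a$ is large. The tail supplies the share $c_0/(c+c_0)$ of $\nu(0)$, which can be arbitrarily close to one.

The repulsive quasi-1D dipolar tail [22] is proportional to $\int_0^\infty s^2e^{-s^2/2-sr/l_\perp}ds$ and also satisfies (3). It is covered whenever the contact repulsion satisfies (4).

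Our class of potentials is narrower than the one treated formally in [6], and differs from those of [7–9]. Bounded potentials ($c=0$) and nonconvex tails are not covered. The theorem concerns each fixed level and gives no explicit rate of convergence. We obtain $E_0$ only to leading order.

## 6. Summary

For the model (2)–(4) at high concentration, the low-lying levels under zero BCs are those of an ideal gas of standing Bogoliubov waves. The level $\ell\omega$ occurs as many times as there are partitions of $\ell$, and there are no other levels on this scale. The statement holds however long the system is. Thus the size restriction (1) belongs to the condensate method, and is not needed for the validity of its formula for the levels in this class of nonpoint potentials.

## Appendix A. Log-concavity of the ground state

Here $N$, $L$ and $\beta$ are fixed, and constants may depend on them.

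**Regularity.** The function
$$S^0=-\frac c2\sum_{i<j}(x_j-x_i)+\frac{\beta'}L\sum_i\Big(x_i-\frac L2\Big)^2,\qquad\beta'=\beta+\frac c2(N-1),$$
satisfies (8). After multiplication by $e^{S^0}$, the eigenvalue and heat equations become Neumann problems with coefficients smooth on $\bar\Omega$.

Reflections in the faces of $\Omega$ tile $\mathbb R^N$ and preserve Hölder and Lipschitz continuity. The interior $L^p$ and Schauder estimates therefore apply on all of $\bar\Omega$. Eigenfunctions lie in $W^{3,p}$ for all $p<\infty$, and so does $P_tF$ for $t>0$. They are smooth up to the open faces. The edges have codimension two and zero capacity, so they contribute nothing to the integrations by parts above.

In this appendix let $S(t)=-\ln(e^{-tH}e^{-S^0})$. Its Hessian $A$ is continuous on $[0,\infty)\times\bar\Omega$ and tends to the ground-state Hessian as $t\to\infty$. With $\mathcal P=\partial_t-\Delta+2\nabla S\cdot\nabla$,
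$$\mathcal PS_i=V_i,\qquad\mathcal PA=\nabla^2V-2A^2.$$

**A minimum principle.** Consider finitely many continuous functions $Y$ on $[0,t_1]\times\bar\Omega$, nonnegative at $t=0$. Suppose that wherever their minimum is negative, away from the edges, some minimizing $Y$ is smooth and satisfies $\mathcal PY\ge CY$ in the interior, or $\partial_eY\le0$ on a face. Then all $Y\ge0$.

To see this, let $\varphi(d)\ge0$ be smooth for $d>0$, vanish for large $d$, and equal $\ln(1/d)-C_1d$ for small $d$. Sum $\varphi$ over the distances to all codimension-two intersections of the mirrors of the tiling. Add $1+|x-x_*|^2$, with $x_*\in\Omega$, and call the result $\Xi$.

The function $\Xi$ tends to infinity at the edges, and $\partial_e\Xi<0$ on the faces. For large $C_1$, the term $C_1/d$ in $-\Delta\varphi$ dominates the drift, so $\mathcal P\Xi\ge-C_2\Xi$. The functions $Y+\epsilon e^{(C+C_2+1)t}\Xi$ can then have no first zero. Let $\epsilon\to0$.

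**The inequalities to be propagated.** Put $\theta=2/c$, $y_*=c/8$ and $w_0=|W'(0)|$. Then $4\theta y_*=1$, and (4) gives $\theta w_0<y_*^2$. With $g_l=x_{l+1}-x_l$, define
$$q_l=S_{l+1}-S_l+c-\theta[W(0)-W(g_l)]\quad(1\le l<N),\qquad q_0=S_1+\beta,\qquad q_N=\beta-S_N,$$
and $y_l=(y_*-q_l)_+$. Note that $q_l=0$ on $\Gamma_l$. We prove that for all $t$
$$M_{ij}:=-A_{ij}\ge0\ \ (i\ne j),\qquad\Sigma_i:=\sum_jA_{ij}\ge0,\qquad Y_{il}:=A_{ii}-y_l^2\ge0\ \ (l=i-1,\,i).\tag{A1}$$
The first two inequalities make $A$ diagonally dominant, which gives Lemma 1.

At $t=0$, $A=2\beta'/L\ge2c^2$ is a multiple of the identity and all $q_l\ge0$, so (A1) holds. Suppose it holds up to time $t_0$. Then it holds with an arbitrarily small error up to some $t_1>t_0$.

Let $e$ be the normal of $\Gamma_l$, and put $Z=e\cdot Ae$. Wherever $q_l\le0$ and $t\le t_1$, we then have
$$Z>2\theta w_0\quad(1\le l<N),\qquad Z>\theta w_0\quad(l=0,N).\tag{A2}$$
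Now $\partial_eq_l=Z+2\theta W'(g_l)$ for $1\le l<N$, and $\partial_eq_l=Z$ at the walls. Starting from $\Gamma_l$ and moving along $e$, we conclude that $q_l\ge0$. Thus $y_l\le y_*$, and (A2) holds on the faces.

Next differentiate $\partial_tS=\Delta S-|\nabla S|^2+V$ along $e$ on a face and use (8). On $\Gamma_k$ with $1\le k<N$, this gives $\partial_e^3S=4w_0-2cZ$. If $R$ exchanges the indices $k$ and $k+1$, then on this face
$$RAR=A,\qquad\tfrac12(\partial_eA+R\,\partial_eA\,R)=\sigma\,e\otimes e,\qquad\sigma=w_0-\tfrac12cZ\le0.\tag{A3}$$
On $\Gamma_0$ we have $V_1\ge0$ and, for $i,j\ge2$,
$$A_{1j}=0,\qquad\partial_1A_{ij}=0,\qquad\partial_1A_{11}=-2\beta A_{11}-V_1\le0.\tag{A4}$$
The face $\Gamma_N$ is symmetric to $\Gamma_0$. We apply the minimum principle on $[0,t_1]$ to the three families in turn.

*The functions $M_{ij}$.* At a negative minimum,
$$\mathcal PM_{ij}=W''(|x_i-x_j|)+2\sum_{k\ne i,j}M_{ik}M_{kj}-2(A_{ii}+A_{jj})M_{ij}\ge CM_{ij}.$$
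By (A3), on $\Gamma_k$ each entry equals its image under $R$, and the mean of their normal derivatives is $\sigma$ or $0$. On $\Gamma_0$, either the entry or its normal derivative vanishes. Hence $M_{ij}\ge0$.

*The functions $\Sigma_i$.* We have $\mathcal P\Sigma=-2A\Sigma$, so $\mathcal P\Sigma_i\ge C\Sigma_i$ at a negative minimum. On $\Gamma_k$ the same pairing gives mean normal derivative $0$. On $\Gamma_0$, $\partial_1M_{1j}\ge0$, since $M_{1j}$ is nonnegative and vanishes there. So $\partial_1\Sigma_i\le0$ by (A4). Hence $\Sigma_i\ge0$, and consequently $(A^2)_{ii}\le2A_{ii}^2$.

*The functions $Y_{il}$.* At a negative minimum, $0\le A_{ii}<y^2$ with $y=y_l=y_*-q_l>0$, and
$$\mathcal PY_{il}=\partial_i^2V-2(A^2)_{ii}+2y\,\mathcal Pq_l+2|\nabla q_l|^2.$$
For $l=0$ or $N$, this is nonnegative because $\mathcal Pq_l\ge0$ and $|\nabla q_l|^2=(A^2)_{ii}$.

For $1\le l<N$, evaluate $W'$ and $W''$ at $g_l$. Convexity gives $V_{l+1}-V_l\ge-2|W'|$, and (4) gives $S_{l+1}-S_l\le-5c/8-y$. Therefore
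$$\mathcal Pq_l=V_{l+1}-V_l-2\theta W''+2\theta(S_{l+1}-S_l)W'\ge(\tfrac12+2\theta y)|W'|-2\theta W''.$$
By minimality, both $A_{ll}$ and $A_{l+1,l+1}$ are at least $A_{ii}$. Keeping only the components $l$ and $l+1$ of $\nabla q_l$, we get
$$|\nabla q_l|^2\ge2(A_{ii}-\theta|W'|)_+^2\ge2A_{ii}^2-4\theta y^2|W'|.$$
Since $\partial_i^2V\ge W''$, these bounds combine to
$$\mathcal PY_{il}\ge(1-4\theta y)(W''+y|W'|)\ge0.$$

It remains to check the faces.

- On $\Gamma_k$ with $i\in\{k,k+1\}$, both $Y_{kk}$ and $Y_{k+1,k}$ are minimizers, because $y_l\le y_*=y_k$. Their mean normal derivative is $\sigma+2y_*(Z-2\theta w_0)=-cZ/4\le0$.
- On $\Gamma_k$ with any other $i$, $\partial_eA_{ii}=0$. Also $\partial_eq_l$ is either $0$ or $-Z/2+\theta|W'(g_l)|$, which is negative by (A2).
- On $\Gamma_0$ with $i=1$, $Y_{10}$ is a minimizer, and $\partial_1Y_{10}\le2(y_*-\beta)A_{11}\le0$.
- On $\Gamma_0$ with $i\ge2$, $\partial_1A_{ii}=0$. Also $\partial_1q_l$ is either $0$ or $-A_{11}+\theta|W'(g_1)|$, which is negative by (A2).

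Thus (A1) holds up to $t_1$, and hence for all times. ∎

## Appendix B. Estimates for the density

Here the atoms are not ordered, and $x\in[0,L]^N$. Put $\delta_i=\sum_{j\ne i}\delta(x_i-x_j)$.

**Part (a).** A product state that is constant except in unit layers at the walls gives $E_0\le\frac12Nn\nu(0)(1+o(1))$. In particular $K\le CnN$.

For the lower bound on the tail energy, use $W(|x|)=\int_0^\infty W''(s)(s-|x|)_+\,ds$. The sum $\sum_{i,j}(s-|x_i-x_j|)_+$ is the integral over $z$ of the squared number of atoms in $[z,z+s]$. It is therefore at least $N^2s^2/(L+s)$, and
$$V\ge\tfrac12Nn\hat W(0)(1-o(1)).$$

For the contact energy, divide $[0,L]$ into equal cells of length $b\sim n^{-2/3}$. Let $nb\,\tau(z)$ be the number of atoms in the cell containing $z$. Put $\tau_i=\tau(x_i)$ and $\chi_i=\min(1,3/\tau_i)$. If $x_i$ lies in the cell $[z_0,z_0+b]$, define
$$\Theta_i=\#\{j:\ z_0<x_j<x_i\}-(nb\tau_i-1)(x_i-z_0)/b.$$
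As a function of $x_i$, this vanishes at the ends of each cell. Also $\chi_i$ is constant within a cell, and $|\chi_i\Theta_i|\le3nb$. Integration by parts gives
$$\sum_i\langle h_i\chi_i(\delta_i-n\tau_i+b^{-1})\rangle=\sum_i\langle\chi_i\Theta_i(2S_ih_i-\partial_ih_i)\rangle.\tag{B1}$$
For $h_i=1$, the right side is at most $6nb\sqrt{NK}=o(nN)$ in modulus.

Write $\tau\min(\tau,3)=2\tau-1+\Phi(\tau)$. Here $\Phi=(\tau-1)^2$ for $\tau\le3$, and $\Phi=\tau+1$ otherwise. Let a bar denote the average over $[0,L]$. Since $\bar\tau=1$, we have $\sum_i\chi_in\tau_i=nN(1+\bar\Phi)$. The contact energy is $c\sum_i\langle\delta_i\rangle$, so
$$E_0\ge\tfrac12Nn\nu(0)+K+c\sum_i\langle(1-\chi_i)\delta_i\rangle+cnN\langle\bar\Phi\rangle-o(nN).$$
Comparison with the upper bound yields
$$K=o(nN),\qquad\sum_i\langle(1-\chi_i)\delta_i\rangle=o(nN),\qquad\big\langle\overline{|\tau-1|}\big\rangle\to0.\tag{B2}$$
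This proves (a).

**Part (b).** The bosonic ground-state energy is also the lowest energy of distinguishable atoms. Put $\zeta_N=E_0(N)-E_0(N-1)$. For any $g\in H^1$, the energy of $g\Psi_0$ above $E_0$ is $\|\nabla g\|^2$. Removing atom $i$ gives
$$\|\partial_ig-gS_i\|^2+\sum_{j\ne i}\langle g^2U(x_i-x_j)\rangle\le\zeta_N\|g\|^2+\|\nabla g\|^2,\tag{B3}$$
where a nonnegative wall term has been dropped on the left. Adding an atom in a normalized orbital $\varphi$ that vanishes at the walls gives
$$\zeta_{N+1}\|g\|^2\le\|\nabla g\|^2+\|g\|^2\!\int\!\varphi'^2+\sum_j\langle g^2\,(U*\varphi^2)(x_j)\rangle.\tag{B4}$$

Taking $g=1$ and $\varphi=\sqrt{2/L}\sin(\pi x/L)$ in (B4) for $N-1$ atoms, we get $\zeta_N\le Cn$. Taking $g=1$ in (B3) for $N+1$ atoms, with the wall term retained, we get
$$\zeta_{N+1}\ge\frac{E_0(N+1)}{N+1}\ge\frac{E_0(N)}{N+1}\ge\frac nC.$$

Apply (B3) to $g\sqrt{p_i(z)}$ and sum over $i$. The gradient terms add up to at most $\|\nabla g\|^2+C\|g\|^2$. Group the atoms into unit intervals, containing $N_l$ atoms at distance $d_l$ from $z$. By the Cauchy–Schwarz inequality,
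$$\sum_ip_i\sum_{j\ne i}W(|x_i-x_j|)\ge\frac1{C\rho}\sum_le^{-2\kappa d_l}N_l^2-C\ge\frac\rho{C'}-C.$$
Hence, for all real $z$,
$$\langle g^2\rho(z)\rangle\le C(n\|g\|^2+\|\nabla g\|^2).\tag{B5}$$

Now let $z\in[0,L]$. In (B4), take $\varphi$ to be the lowest sine on a unit subinterval containing $z$. Then $(U*\varphi^2)(x)\le C(1+|x-z|)^{-2}$. Atoms within distance $R$ of $z$ contribute at most $C_R\langle g^2\rho(z)\rangle$. By (B5), the others contribute at most $CR^{-1}(n\|g\|^2+\|\nabla g\|^2)$. Fixing $R$ large, we obtain for large $n$
$$n\|g\|^2\le C\big(\|\nabla g\|^2+\langle g^2\rho(z)\rangle\big).\tag{B6}$$

Since $|\nabla\rho|\le2\kappa\rho$, we may take $g=\rho^{p/2}$ in (B5) and $g=\rho^{-p/2}$ in (B6). Induction on $p$ gives (b).

**Part (c).** Give the pair $(z,x)$ the probability measure $dz\,d\mu/L$. By (B2), on every fixed interval the distribution function of $n^{-1}\sum_j\delta_{x_j-z}$ tends uniformly, in probability, to that of Lebesgue measure.

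First cut the kernels off at $|r|=R$. The two brackets in (c), divided by $n$ and $n^2$ respectively, then tend to zero in probability. For the first bracket, this is uniform over evaluation points in $[z-1,z+1]$.

By (b), the number of atoms in any unit interval has $L^q$ norm at most $C_qn$. The discarded parts are therefore $O(1/R)$ in every $L^q$, and the convergence holds in every $L^q$. Hölder's inequality and (b) allow us to insert any power of $\rho/n$.

Finally, a sum over $i$ is bounded by $C\int_0^L\rho(z)\,dz$ with the summand, maximized over $[z-1,z+1]$, inserted under the integral. This proves (c).

**Part (d).** Put $B^2=n\|h\|^2+\|\nabla h\|^2$. Applying (B3) to each $h_i$ gives
$$\sum_i\big(\|2S_ih_i-\partial_ih_i\|^2+\langle h_i^2\delta_i\rangle\big)\le CB^2.$$
By (8), $S_i$ jumps by $-c$ when $x_i$ passes another atom. Thus $\partial_iS_i=A_{ii}-c\,\delta_i$, and
$$\sum_i\langle h_iA_{ii}\rangle=c\sum_i\langle h_i\delta_i\rangle+\sum_i\langle S_i(2S_ih_i-\partial_ih_i)\rangle.$$
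The last sum is at most $C\sqrt K\,B$.

In the first sum, (B2) allows us to replace $\delta_i$ by $\chi_i\delta_i$ with error $o(\sqrt{nN})B$. By (B1), we may then replace $\chi_i\delta_i$ by $\chi_i(n\tau_i-b^{-1})$ with error $Cnb\sqrt N\,B=o(\sqrt{nN})B$.

Finally, $b^{-1}=o(n)$ and
$$\sum_i(\chi_i\tau_i-1)^2\le6N\,\overline{|\tau-1|}.$$
By (B2), replacing $\chi_i(n\tau_i-b^{-1})$ by $n$ costs $o(n\sqrt N)\|h\|\le o(\sqrt{nN})B$. This proves (d). ∎
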